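\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}{\textup{\textsc{CAT}}}

\begin{document}

\title[Counting turns in $5/6^*$-triangulations]
  {Counting turns: a short proof that\\
   $5/6^*$-triangulations are non-positively curved}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elder, McCammond and Meier used a computer search to show that a closed
$3$-manifold with a $5/6^*$-triangulation has a non-positively curved
piecewise Euclidean metric with no flat planes in the universal cover,
and so has word-hyperbolic fundamental group, as Thurston had
conjectured.  We give a short proof by hand.  A short closed geodesic in
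a vertex link would yield a curve with at most seven left turns, whereas
the combinatorics of the link requires at least eight.  The same count
gives a piecewise hyperbolic metric which is locally $\cat(-1)$.
\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of the theorem of Elder, McCammond
and Meier \cite{EMM} that settled a conjecture of Thurston about the
following triangulations.  Manifolds are connected and triangulations are
simplicial.

\begin{defn}[$5/6^*$-triangulations]
The \emph{degree} of an edge in a triangulated closed $3$-manifold is the
number of tetrahedra around it.  A \emph{$5/6^*$-triangulation} is one in
which all edge degrees are $5$ or $6$ and no triangle has two edges of
degree $5$.
\end{defn}

\begin{thm}[Main Theorem]\label{thm:main}
Let $M$ be a closed $3$-manifold with a $5/6^*$-triangulation.  The
tetrahedra of $M$ can be given Euclidean shapes so that $M$ is
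non-positively curved and no flat plane embeds isometrically in its
universal cover.  They can also be given hyperbolic shapes so that $M$ is
locally $\cat(-1)$.  The group $\pi_1(M)$ is word-hyperbolic.
\end{thm}

Apart from the sentence about hyperbolic shapes, this is the main theorem
of \cite{EMM}.  The proof there has a computer test about $110{,}000$
galleries of spherical triangles, assembles the output into $28$ types of
possible short geodesics, and excludes these with a classification of small
pentagon--hexagon diagrams.  Flat planes need a further argument.  Osajda
\cite{Os} later proved word-hyperbolicity without a computer, by means of
his theory of $8$-located complexes.  His proof does not construct a
non-positively curved metric, and it relies on the classification of
diagrams in \cite{EMM}.

We keep the outline of \cite{EMM}: assign one length to each edge degree,
push a short geodesic in a vertex link off the vertices, and study the
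turns of the resulting curve on the side with at most six vertices of
degree $5$.  The observation that long arcs avoiding the vertices can be
shortened is also used there, following Bowditch \cite{Bo}.  What is new is
that it suffices to count left turns.  Each left turn costs more than
$\pi/4$ of length (Lemma~\ref{lem:seven}), and this replaces the computer
search.  An induction that deletes vertices (Lemma~\ref{lem:peel}) replaces
the classification of diagrams; for related estimates on boundary lengths
see \cite{BBG}.  Since our metric satisfies the required inequalities
strictly, we can then pass from Euclidean to small hyperbolic cells, as
Moussong did for Coxeter groups \cite{Mo}, and this disposes of flat
planes.  The only results we quote are textbook facts, for which our
reference is \cite{BH}.

\medskip

\noindent
{\bf Structure of the paper:} Section~\ref{sec:turns} is combinatorial and
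gives the lower bound of eight left turns.  Section~\ref{sec:geodesics}
gives the upper bound of seven and deduces a criterion for a link to be
$\cat(1)$.  In Section~\ref{sec:metric} we choose the tetrahedra and check
the criterion, and Section~\ref{sec:main} completes the proof.

\section{Curves and turns}\label{sec:turns}

In this section we bound from below the number of left turns of a curve in
a vertex link.  The link of a vertex of $M$ is a triangulated $2$-sphere in
which all vertices have degree $5$ or $6$ and no two of degree $5$ are
adjacent.  Here and in the next section $S$ is any such sphere, with a fixed
orientation.  Euler's formula gives $\sum_w(6-\deg w)=12$, so exactly twelve
vertices of $S$ have degree $5$.

\begin{defn}[Normal curves]\label{def:normal}
A directed simple closed curve $c$ in $S$ is \emph{normal} if it avoids the
vertices, crosses at least one edge, crosses edges transversely, and never
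leaves a triangle through the side by which it entered.  Let $e_i$ be the
edges it crosses, listed cyclically with repetitions, and let $T_i$ be the
triangle it traverses between $e_i$ and $e_{i+1}$.  As seen from the
crossing, $e_i$ has a left end and a right end.  We call $T_i$ a \emph{left
turn}, written $l$, if $e_i$ and $e_{i+1}$ share their left end.  Otherwise
they share their right end and $T_i$ is a \emph{right turn}, written $r$.
The numbers of left and right turns are $n_l$ and $n_r$.
\end{defn}

\begin{lem}[Gauss--Bonnet]\label{lem:gb}
If the disc to the left of a normal curve $c$ contains exactly $p$ vertices
of degree $5$, then $n_l-n_r=6-p$.
\end{lem}

\begin{proof}
Make every triangle Euclidean and equilateral, and draw $c$ so that it
crosses the edges at right angles.  It then turns through $\pi/3$ in each
left turn and through $-\pi/3$ in each right turn.  The curvature of the
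disc is $p\pi/3$, so $(n_l-n_r+p)\pi/3=2\pi$.
\end{proof}

\begin{defn}[Free edges]
Let $K$ be a subcomplex of $S$.  An edge of $S$ is \emph{free} if it is not
in $K$.  For a vertex $w$ of $K$ let $o(w)$ be the number of free edges at
$w$, and let $N(K)=\sum_{w\in K} o(w)$.  Degrees are always measured in $S$.
\end{defn}

\begin{lem}[Peeling]\label{lem:peel}
Let $K$ be a subcomplex of $S$ with connected complement.  If $K$ has at
least three vertices and the number $p$ of its vertices of degree $5$ is at
most six, then $N(K)\geq p+10$.
\end{lem}

\begin{proof}
Let $K$ have $v$ vertices, $e$ edges and $f$ triangles, and put
\[
 q(K)=\sum_{w\in K}(\deg w-3)-e=3v-p-e .
\]
Since $N(K)=6v-p-2e=2q(K)+p$, we need $q(K)\geq5$.  We use induction on $v$.
If $v=3$ then $e\leq 3-\binom p2$, so $p+e\leq4$ and $q(K)\geq5$.

Let $v>3$.  Deleting a vertex $w$ with $o(w)>0$, together with the simplices
containing it, leaves the complement connected.  If $o(w)\geq3$, this
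removes at most $\deg w-3$ edges.  It therefore does not increase $q$, and
we are done by induction.

So suppose that $o(w)\leq2$ for all $w$.  Let $B$ be the set of vertices of
$K$ with $o(w)>0$; it is non-empty because $K$ omits some vertex of $S$.  An
\emph{exposed side} is an edge of $K$ together with an adjacent triangle not
in $K$.  There are $s=2e-3f$ of these.  As $K$ does not separate the sphere,
$\chi(K)\geq1$, and hence
\[
 N(K)-2s=6\chi(K)-p\geq0 .
\]
At each $w\in B$ there are one or two free edges and at least three edges of
$K$.  Two different edges of $K$ at $w$ are therefore next to a free edge,
and each of them gives an exposed side.  An exposed side has only two ends,
so $|B|\leq s$ and
\[
 N(K)\leq2|B|\leq2s\leq N(K).
\]
Equality holds throughout.  Thus $p=6$, $o(w)=2$ for all $w\in B$, and the
exposed sides form disjoint cycles whose vertex set is $B$.  In particular
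$q(K)=|B|-3$, and we may assume that $|B|\leq7$.

At most half of the vertices on a cycle have degree $5$, so at least three
vertices of $K$ lie outside $B$.  Delete all of $B$.  The $|B|$ edges of the
cycles have both ends in $B$, so the number of edges removed is at most
\[
 \sum_{w\in B}(\deg w-2)-|B|=\sum_{w\in B}(\deg w-3).
\]
Again $q$ does not increase, and we are done by induction.
\end{proof}

\begin{thm}[At least eight]\label{thm:eight}
Let $c$ be a normal curve with at most six vertices of degree $5$ in the
disc to its left.  If $c$ never makes three left turns in a row, then
$n_l\geq8$.
\end{thm}

\begin{proof}
Suppose that $n_l\leq7$.  Let $D$ be the open disc to the left of $c$, and
let it contain $p$ vertices of degree $5$.  By hypothesis $n_l\leq2n_r$, so
Lemma~\ref{lem:gb} gives $6-p\leq n_l/2$, and $p\geq3$.

Let $K$ be the union of the closed simplices contained in $D$.  Every other
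closed simplex meets the connected set $S\setminus D$, so $K$ has connected
complement.  Follow a free edge from a vertex of $K$ until it first meets
$c$.  Different choices of vertex and edge lead to different crossings, so
Lemma~\ref{lem:peel} gives $n_l+n_r\geq N(K)\geq p+10$.  Adding
$n_l-n_r=6-p$ yields $2n_l\geq16$, a contradiction.
\end{proof}

\section{Short geodesics}\label{sec:geodesics}

In this section we show that three inequalities force a piecewise spherical
metric on $S$ to be $\cat(1)$.  An \emph{altitude} of a spherical triangle is
the distance from a vertex to the great circle containing the opposite side.

\begin{defn}[Good metrics]\label{def:good}
A metric on $S$ obtained by making each triangle spherical is \emph{good} if
\begin{enumerate}
\item every angle of every triangle lies strictly between $\pi/3$ and $\pi/2$,
\item every altitude is greater than $\pi/4$, and
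\item the angles at each vertex sum to more than $2\pi$.
\end{enumerate}
\end{defn}

By (1) and the spherical law of cosines, all edges are shorter than $\pi/2$.
We use the following standard results, which are II.5.2, II.4.16 and II.4.9
in \cite{BH}.

\begin{thm}[Background]\label{thm:background}
\leavevmode
\begin{enumerate}
\item[(a)] A finite complex built from simplices of constant curvature
$\kappa$ is locally $\cat(\kappa)$ if and only if the link of every vertex is
$\cat(1)$.
\item[(b)] If a compact geodesic space is locally $\cat(1)$ but not $\cat(1)$,
then it contains an isometrically embedded circle of length $\ell<2\pi$ such
that any two points of the space at distance less than $\ell/2$ are joined
by a unique geodesic.
\item[(c)] In a locally $\cat(1)$ space, let a geodesic triangle of perimeter
less than $2\pi$ be swept out by a continuous family of geodesics from one
vertex to the opposite side.  Then its angles are at most those of the
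spherical triangle with the same side lengths.
\end{enumerate}
\end{thm}

For the rest of the section suppose that $S$ has a good metric which is not
$\cat(1)$.  It is locally $\cat(1)$ by condition (3) and part (a).  Let
$\gamma$ be the circle of length $\ell<2\pi$ given by part (b).

\begin{lem}[Vertices are frequent]\label{lem:frequent}
The circle $\gamma$ passes through a vertex, and any arc of $\gamma$ with no
vertex in its interior has length at most $\pi$.
\end{lem}

\begin{proof}
Away from its vertices $S$ is locally isometric to the unit sphere.  If
$\gamma$ avoided the vertices, the parallel curve at a small distance
$\epsilon$ would have length $\ell\cos\epsilon$.  An arc longer than $\pi$
which avoids the vertices can, like a great circle arc of that length, be
shortened by an arbitrarily small deformation fixing its ends.  So it is
enough to show that $\gamma$ is not a uniform limit of shorter loops
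$\gamma^{(j)}$.

Suppose it is.  Parametrize $\gamma$ by arc length so that $\gamma(0)$ is not
a vertex, and let $\Delta_j$ be a geodesic triangle with corners
$\gamma^{(j)}(0)$, $\gamma^{(j)}(\ell/3)$ and $\gamma^{(j)}(2\ell/3)$.  Its
perimeter is less than $\ell$, so any two of its points are less than
$\ell/2$ apart.  Geodesics between such points are unique, and hence by
compactness vary continuously with their ends.  Thus
Theorem~\ref{thm:background}(c) applies to $\Delta_j$.  For the same reason
the sides of $\Delta_j$ converge to the three thirds of $\gamma$.  Since $S$
is smooth near $\gamma(0)$, the angle at $\gamma^{(j)}(0)$ tends to $\pi$.
But the comparison angle tends to the angle of an equilateral spherical
triangle of perimeter $\ell<2\pi$, which is less than $\pi$.
\end{proof}

\begin{defn}[Pushing off]\label{def:push}
One of the two open discs bounded by $\gamma$, say $D$, contains at most six
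vertices of degree $5$.  Direct $\gamma$ so that $D$ is on its left, and let
$c$ be the curve obtained by pushing $\gamma$ slightly into $D$.  The vertices
to the left of $c$ are exactly those in $D$.

The geodesic $\gamma$ is made up of edges of $S$ and of chords of triangles,
each chord joining interior points of two different sides, or a vertex to an
interior point of the opposite side.  At a vertex $u$ on $\gamma$ the angle
on the left is at least $\pi$, which is more than any one corner.  It follows
that $c$ is normal.  It crosses an edge wherever $\gamma$ crosses the interior
of that edge, and near each vertex $u$ on $\gamma$ it crosses in succession
the edges that leave $u$ into $D$.

With $e_i$ and $T_i$ as in Definition~\ref{def:normal}, let
$x_i\in\gamma\cap e_i$ be the point of $\gamma$ responsible for the $i$th
crossing.  It is either an interior point of $e_i$, where $\gamma$ crosses
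transversely, or the right end of $e_i$.  The arc $\gamma_i$ of $\gamma$ from
$x_i$ to $x_{i+1}$ is a chord of $T_i$, a side of $T_i$, or a single point.
Its length is written $|\gamma_i|$, so that $\ell=\sum_i|\gamma_i|$.
\end{defn}

The next lemma says that $\gamma$ cannot enter and leave a straight strip of
triangles on the left without meeting a vertex.

\begin{lem}[Strips]\label{lem:strip}
If consecutive turns $T_0,\dots,T_{2k+2}$ of $c$ spell the word
$l\,(lr)^k\,ll$ for some $k\geq0$, then one of $x_1,\dots,x_{2k+2}$ is a
vertex.
\end{lem}

\begin{proof}
If not, the arc $\sigma=\gamma_0\cdots\gamma_{2k+2}$ has no vertex in its
interior, so its length is at most $\pi$.  Lay the triangles out edge to edge
on the unit sphere so that $\sigma$ runs along the equator with north on its
left.  The left end of the edge being crossed changes only at right turns,
so the successive left ends are $k+1$ points $w_0,\dots,w_k$.  Each is the
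left end of an edge that $\sigma$ crosses at an interior point, so each lies
strictly north of the equator.

Choose half of the equator containing $\sigma$.  Rotate the closed northern
hemisphere about the two ends of this half, in the direction that keeps the
half inside it.  After a rotation through $\pi$ it contains none of the
$w_m$, so there is a first moment at which some $w_m$ is on its boundary.
The hemisphere $H$ at that moment contains $\sigma$ and all of
$w_0,\dots,w_k$.

Now $w_m$ is a corner of three consecutive triangles in the strip: these
spell $rlr$ in general, $llr$ or $rll$ at the ends, and $lll$ if $k=0$.  Each
of the four edges at $w_m$ that bound these corners contains either a point
$x_i$ of $\sigma$ or one of $w_{m\pm1}$.  All four therefore start out in
$H$.  The corners are acute and follow one another around the boundary point
$w_m$ of $H$, so their sum is at most $\pi$.  This is impossible, since each
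exceeds $\pi/3$.
\end{proof}

\begin{cor}[No triple turns]\label{cor:triple}
The curve $c$ never makes three left turns in a row.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{lem:strip} with $k=0$ gives a vertex $x_i$ for which
$T_{i-1}$ and $T_i$ are both left turns.  As $x_i$ is the right end of $e_i$,
it lies on neither $e_{i-1}$ nor $e_{i+1}$.  So $\gamma$ arrives at $x_i$
through $T_{i-1}$ and leaves through $T_i$, making an angle of at most two
acute corners.  This is less than $\pi$, but $\gamma$ is a geodesic.
\end{proof}

\begin{lem}[Lengths]\label{lem:lengths}
\leavevmode
\begin{enumerate}
\item[(a)] If $T_{i-1}$ and $T_i$ are opposite turns, then
$|\gamma_{i-1}|+|\gamma_i|>\pi/4$.
\item[(b)] If $T_i$ is a left turn and an end of $\gamma_i$ is a vertex, then
$|\gamma_i|>\pi/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h>\pi/4$ be the least altitude in $S$.  Consider a triangle $wuv$ with
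angle $\theta$ at $w$.  The point of $wu$ at distance $s$ from $w$ is at
distance $\delta(s)=\arcsin(\sin\theta\sin s)$ from the great circle through
$w$ and $v$.  The function $\delta$ vanishes at $0$, and it is concave on
$[0,\pi/2)$ because
\[
 \delta'(s)=\frac{\sin\theta}{\sqrt{1+\cos^2\theta\,\tan^2s}} .
\]
Its value at $u$ is an altitude.  So if $x$ lies a fraction $\lambda$ of the
way from $w$ to $u$, any segment in the triangle from $x$ to the side $wv$
has length at least $\lambda h$.

Part (b) is the case $\lambda=1$.  For (a), let $x_i$ lie a fraction $\lambda$
of the way from the left end of $e_i$ to the right end.  The segment in the
left turn has length at least $\lambda h$, and the segment in the right turn
has length at least $(1-\lambda)h$.
\end{proof}

\begin{lem}[At most seven]\label{lem:seven}
The curve $c$ satisfies $n_l\,\pi/4\leq\ell$, and hence $n_l\leq7$.
\end{lem}

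\begin{proof}
Cut the cyclic sequence of turns between $T_{i-1}$ and $T_i$ whenever these
turns are of the same kind or $x_i$ is a vertex.  There is at least one cut,
since $\gamma$ passes through a vertex.  Within each of the resulting blocks
the turns alternate.  It suffices to show that the part of $\gamma$ belonging
to a block has length at least $\pi/4$ times the number of left turns in the
block.

If the block begins with $r$, pair each $l$ with the $r$ before it.  If it
ends with $r$, pair each $l$ with the $r$ after it.  In either case the pairs
are disjoint and Lemma~\ref{lem:lengths}(a) gives the bound.

Otherwise the block is $(lr)^kl$.  If neither of its two cuts were at a vertex,
the turns just before and just after it would both be $l$, contrary to
Lemma~\ref{lem:strip}.  So Lemma~\ref{lem:lengths}(b) applies to the first or
the last $l$, and the remaining turns form $k$ adjacent pairs as before.
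\end{proof}

Corollary~\ref{cor:triple} and Theorem~\ref{thm:eight} give $n_l\geq8$, which
contradicts Lemma~\ref{lem:seven}.  We have proved the following.

\begin{thm}[Good links]\label{thm:good}
Every good metric on $S$ is $\cat(1)$.
\end{thm}

\section{Metric}\label{sec:metric}

We now choose shapes for the tetrahedra of $M$ which make every vertex link
good.

\begin{defn}[The metric]\label{def:metric}
Fix $t>0$ with $6/5\leq t^2<4/3$.  Give the edges of degree $6$ length $1$ and
the edges of degree $5$ length $t$.  Two edges of degree $5$ in one tetrahedron
must be opposite.  Each tetrahedron can therefore be labelled $ABCD$ so that
$|AB|=a$ and $|CD|=b$ belong to $\{1,t\}$ and the other four edges have length
$1$.  It is realized in Euclidean space by
\[
 A,B=(\pm a/2,\,0,\,0),\qquad C,D=(0,\,\pm b/2,\,d),\qquad
 d^2=1-\frac{a^2+b^2}{4}.
\]
We write $M_t$ for the resulting piecewise Euclidean manifold.
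\end{defn}

\begin{lem}[Angles and altitudes]\label{lem:shapes}
The metric on each vertex link of $M_t$ is good.
\end{lem}

\begin{proof}
The angles of the triangles in a link are dihedral angles of tetrahedra.  Let
$2\alpha$ and $2\beta$ be the dihedral angles at $AB$ and $CD$.  Then
\[
 \sin^2\alpha=\frac{b^2}{4-a^2},\qquad \sin^2\beta=\frac{a^2}{4-b^2}.
\]
Since $1\leq a^2,b^2<4/3$, both numbers lie in $[1/3,1/2)$, so $2\alpha$ and
$2\beta$ lie strictly between $\pi/3$ and $\pi/2$.  The outward unit normals
to the faces are $(0,\pm\cos\alpha,-\sin\alpha)$ and
$(\pm\cos\beta,0,\sin\beta)$.  The other four dihedral angles therefore have
cosine $\sin\alpha\sin\beta$, which lies strictly between $0$ and $1/2$.  This
proves condition (1) of Definition~\ref{def:good}.

An altitude of a triangle in a link is the angle between an edge of a
tetrahedron and the plane of the face opposite one of its ends.  By symmetry
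we may take that end to be $C$.  The distance from $C$ to the plane $ABD$ is
$b\cos\alpha$ and the edges at $C$ have length at most $b$.  So the sine of the
altitude is at least $\cos\alpha>1/\sqrt2$, which proves (2).

At an edge of degree $6$, condition (3) follows from (1).  If $AB$ has degree
$5$, then $a=t$ and
\[
 \sin^2\alpha\geq\frac1{4-t^2}\geq\frac5{14}>\frac{5-\sqrt5}{8}
 =\sin^2\frac\pi5 .
\]
So each of the five dihedral angles at such an edge exceeds $2\pi/5$, and (3)
holds there too.
\end{proof}

\section{Main result}\label{sec:main}

It remains to apply the link condition twice.

\begin{mainthm}[Main Theorem]
Let $M$ be a closed $3$-manifold with a $5/6^*$-triangulation.  The
tetrahedra of $M$ can be given Euclidean shapes so that $M$ is
non-positively curved and no flat plane embeds isometrically in its
universal cover.  They can also be given hyperbolic shapes so that $M$ is
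locally $\cat(-1)$.  The group $\pi_1(M)$ is word-hyperbolic.
\end{mainthm}

\begin{proof}
The vertex links of $M_t$ are $\cat(1)$ by Lemma~\ref{lem:shapes} and
Theorem~\ref{thm:good}.  Thus $M_t$ is non-positively curved by
Theorem~\ref{thm:background}(a).

Now replace each tetrahedron by the hyperbolic tetrahedron whose edges are
$\epsilon$ times as long.  These exist for small $\epsilon>0$, and as
$\epsilon\to0$ the triangles in their vertex links converge to those of the
Euclidean tetrahedra.  Goodness consists of finitely many strict inequalities,
so for small $\epsilon$ the links are still good, and therefore $\cat(1)$.
This piecewise hyperbolic metric is locally $\cat(-1)$.

By the Cartan--Hadamard theorem \cite[II.4.1]{BH} its universal cover is
$\cat(-1)$, and hence Gromov hyperbolic.  By the \v{S}varc--Milnor lemma
\cite[I.8.19]{BH}, that cover, the group $\pi_1(M)$ and the universal cover
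$\widetilde M_t$ of $M_t$ are all quasi-isometric.  Hyperbolicity of geodesic
spaces is a quasi-isometry invariant \cite[III.H.1.9]{BH}.  So $\pi_1(M)$ is
word-hyperbolic and $\widetilde M_t$ is Gromov hyperbolic.  In particular
$\widetilde M_t$ contains no isometrically embedded flat plane.
\end{proof}

\begin{rem}[The original metric]
The edge lengths $\sqrt3$ and $2$ used in \cite{EMM} correspond, after scaling,
to the endpoint $t_0=2/\sqrt3$ of our range, and the theorem for that metric
follows as well.  As $t\to t_0$, the simplexwise affine maps
$\widetilde M_t\to\widetilde M_{t_0}$ are bi-Lipschitz with constants tending
to $1$.  The $\cat(0)$ condition passes to such limits \cite[II.3.9]{BH}, so
$\widetilde M_{t_0}$ is $\cat(0)$.  It has no flat planes because it is
quasi-isometric to $\pi_1(M)$.
\end{rem}

\end{document}
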